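\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Pmb}{\mathbb{P}}
\newcommand{\Emb}{\mathbb{E}}
\newcommand{\Nmb}{\mathbb{N}}
\newcommand{\Dmb}{\mathbb{D}}
\newcommand{\Mmb}{\mathbb{M}}
\newcommand{\Tmb}{\mathbb{T}}
\newcommand{\Xt}{{\mathbb{X}_t}}
\newcommand{\XT}{{\mathbb{X}_T}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Vmc}{\mathcal{V}}
\newcommand{\lone}{\boldsymbol{\ell}_1}
\newcommand{\ldown}{\boldsymbol{\ell}_1^{\downarrow}}
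\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\dec}{dec}

\begin{document}

\title[Large deviations for JSQ$(d)$]{Large Deviation Asymptotics for the Supermarket Model with Any Number of Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ parallel unit rate exponential servers fed by Poisson arrivals of rate $n\lambda_n$, where $\lambda_n\to\lambda$. Each job is sent to a queue whose rank, in the order of queue lengths, is drawn from a given distribution. We prove a sample path large deviation principle (LDP) in $\lone$ for the occupancy process, under a condition on the limiting rank distribution that is necessary and sufficient. The result covers the supermarket model with $d_n$ choices whenever $d_n\to d\in\{1,2,\dotsc,\infty\}$, and so settles the case of fixed $d$ left open by Budhiraja and Wu. For $\lambda<1$, the stationary distributions satisfy an LDP in $\lone$ if and only if $d\ge2$. We also compute the decay rate of overflow probabilities for all growth rates of $d_n$. It changes at the three scales $\sqrt{n/\log n}$, $\sqrt n$ and $n$. In steady state it equals the rate for join-the-shortest-queue exactly when $\lim d_n/n\ge1-\lambda$.

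\smallskip
\noindent{\bf AMS 2020 subject classifications:} 60F10, 60K25, 60J74, 90B15.

\smallskip
\noindent{\bf Keywords:} buffer overflow, diminishing rates, discontinuous statistics, large deviations, load balancing, power of choice, quasipotential, rank-based routing.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with rare events in large load balancing systems. There are $n$ servers, each with its own queue and with exponential service times of mean one. Jobs form a Poisson stream of rate $n\lambda_n$, with $\lambda_n\to\lambda\in(0,\infty)$. Under the policy JSQ$(d_n)$, also called the supermarket model, the dispatcher inspects $d_n$ distinct random queues and sends the job to a shortest one among them. The case $d_n=n$ is join-the-shortest-queue (JSQ). The state is the occupancy vector $X^n(t)=(X^n_i(t))_{i\ge1}$, where $nX^n_i(t)$ counts the queues holding at least $i$ jobs.

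The typical behavior of $X^n$ is well understood. The fluid limit for fixed $d$ goes back to Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and to Mitzenmacher \cite{Mit}. Fluid and diffusion limits for $d_n\to\infty$ are in \cite{MBLW,BBD}. A sample path large deviation principle (LDP) was proved for JSQ by Budhiraja, Friedlander and Wu \cite{BFW}. Budhiraja and Wu \cite{BW} extended it to every sequence $d_n\to\infty$ and to the $\lone$ topology.

Two problems are left open in \cite{BW}. The first is the LDP for fixed $d\ge2$. The general results on vanishing jump rates in \cite{DRW,AAPR} do not give it, since they are finite-dimensional. Nor does the countable-state theory of \cite{YS}, where the rate of each permitted transition of a particle is bounded below uniformly in the empirical measure. Here a queue of length $i$ receives jobs at a rate of order $(X^n_i)^{d-1}$, which has no such bound. The second problem \cite[Remark 2.5]{BW} is whether overflow probabilities decay at the same rate as under JSQ when $d_n$ is of order $n$.

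We solve both problems. Our main result, Theorem \ref{thm:main}, applies to every policy that sends a job to the $l$-th longest queue with a probability $\nu_n(\{l/n\})$ not depending on the state. If $\nu_n$ converges weakly to $\nu$, then the sample path LDP in $\lone$ holds if and only if $\nu$ has no atom at $0$. No regularity of $\nu$ and no positivity of the initial state is needed. Fixed $d$ corresponds to $\nu([0,y])=y^d$, and the theorem of \cite{BW} to $\nu=\delta_1$. Theorem \ref{thm:stat} carries the LDP for JSQ$(d_n)$ over to the steady state, where it holds precisely when there are at least two choices.

Theorem \ref{thm:over} gives the decay rate of the probability that some queue has length $j$ or more. This event can be caused by $o(n)$ jobs, so its rate is not determined by the LDP alone. Let $\Phi(k)$ be the cost, under JSQ, of filling all queues to level $k$. In the two settings that we consider, $\Phi$ is explicit, and for $j\ge3$ the rate is
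\[
\begin{array}{c|cccc}
 & d_n\ll\sqrt{n/\log n} & \sqrt{n/\log n}\ll d_n\ll\sqrt n & \sqrt n\ll d_n\ll n & d_n=n\\ \hline
\text{rate} & 0&\Phi(j-3)&\Phi(j-2)&\Phi(j-1)
\end{array}
\]
The theorem also gives the rate at the three critical scales. The JSQ rate is attained exactly when $\lim d_n/n$ is at least an explicit threshold, which is $1-\lambda$ in steady state.

The hardest step in \cite{BFW,BW} is to approximate a given trajectory by one that is uniquely determined by its control. We avoid this step by driving all departures with a single Poisson random measure whose mark is the rank of the server. With this choice the controlled fluid equations are nonexpansive in $\lone$ for \emph{every} integrable control (Lemma \ref{lem:contr}). The LDP then follows from that of the noise by an extended contraction principle.

Several ingredients have precedents. The representation of arrivals is that of \cite{BW}. A rank-indexed service control appears in \cite[Lemma 7.1]{BW}, where uniqueness is shown by Gronwall's lemma for bounded service controls and $\nu=\delta_1$. Couplings by rank are used in \cite{MBLW}, and an $\ell_1$-nonexpansive coupling of supermarket models in \cite{LM}. Lemma \ref{lem:contr} is a version of the $L^1$ contraction property of monotone difference schemes \cite{CM}. For a fixed number of servers, Puhalskii and Vladimirov \cite{PV} derived an LDP for JSQ from trajectorial uniqueness. Identifying stationary rate functions through an invariance equation is in the spirit of \cite{Puh}.

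\subsection{Notation}
Let $\lone$ be the space of summable sequences $x=(x_i)_{i\ge1}$, with norm $\|\cdot\|_1$. Let $\ldown$ be the closed subset of nonincreasing sequences with values in $[0,1]$. For $x\in\ldown$ put $x_0:=1$ and $R_K(x):=\sum_{i>K}x_i$. A closed subset of $\ldown$ is compact if and only if $R_K\to0$ uniformly on it. Write $e_1:=(1,0,0,\dotsc)$ and $\Xt:=[0,t]\times[0,1]$. For a fixed $T\in(0,\infty)$, $\Mmb$ is the space of finite measures on $\XT$ with the weak topology. Absolutely continuous measures are identified with their densities. The spaces $\Dmb([0,T]:\cdot)$ carry the Skorokhod topology. We use the conventions $0\cdot\infty=0$ and $y^\infty=\one_{\{y=1\}}$ for $y\in[0,1]$.

For $p\ge0$ and $q>0$ let $h(p|q):=p\log(p/q)-p+q$. Set $h(0|0):=0$ and $h(p|0):=\infty$ for $p>0$. Then
\begin{equation}\label{eq:fenchel}
\theta p\le h(p|q)+q(e^\theta-1),\qquad \theta\in\mathbb{R}.
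\end{equation}
All LDPs have speed $n$, and rate functions have compact sub-level sets by definition. On a Polish space an LDP therefore implies exponential tightness \cite[Exercise 4.1.10]{DZ}.

\subsection{Organization}
Section \ref{sec:model} describes the model and states the results. Section \ref{sec:control} studies the controlled equations. Theorems \ref{thm:main}, \ref{thm:stat} and \ref{thm:over} are proved in Sections \ref{sec:ldp}, \ref{sec:stat} and \ref{sec:over}, respectively.

\section{Model}\label{sec:model}

\subsection{Model Description}
Let $\nu_n$ be a probability measure on $\{1/n,2/n,\dotsc,1\}$ and put $\beta_n(y):=\nu_n([0,y])$. An arriving job joins the queue of rank $l$, meaning the $l$-th longest, with probability $\nu_n(\{l/n\})$. The way ties are broken does not affect $X^n$. For JSQ$(d_n)$,
\begin{equation}\label{eq:beta}
\beta_n(y)=\binom{\lfloor ny\rfloor}{d_n}\Big/\binom{n}{d_n}=\prod_{l=\lfloor ny\rfloor+1}^n\Big(1-\frac{d_n}{l}\Big)^+,
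\qquad \big((y-d_n/n)^+\big)^{d_n}\le\beta_n(y)\le y^{d_n}.
\end{equation}
Sampling with replacement, a random number of choices, and mixtures of JSQ with random routing are further examples.

\begin{Assumption}\label{as}
$\lambda_n\to\lambda\in(0,\infty)$, and $\nu_n$ converges weakly to a probability measure $\nu$ on $[0,1]$.
\end{Assumption}

This is assumed throughout. Put $\beta(y):=\nu([0,y])$ and $\beta(y-):=\nu([0,y))$. Whenever $y_n\to y$ in $[0,1]$,
\begin{equation}\label{eq:port}
\beta(y-)\le\liminf_n\beta_n(y_n)\le\limsup_n\beta_n(y_n)\le\beta(y).
\end{equation}
For JSQ$(d_n)$ with $d_n\to d\in\Nmb\cup\{\infty\}$, \eqref{eq:beta} gives $\beta(y)=y^d$.

Let $n\mu^n_+$ and $n\mu^n_-$ be Poisson random measures on $[0,\infty)\times[0,1]$ with intensities $n\lambda_n\,ds\,dv$ and $n\,ds\,dv$, independent of each other and of $X^n(0)$. We call their atoms arrival points and service points, and we call $v$ the mark. The state evolves by $X^n=X^n(0)+A^n-C^n$, where for $i\ge1$
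\begin{equation}\label{eq:state}
\begin{aligned}
A^n_i(t)&=\int_{\Xt}\one_{[\beta_n(X^n_i(s-)),\,\beta_n(X^n_{i-1}(s-)))}(v)\,\mu^n_+(ds\,dv),\\
C^n_i(t)&=\int_{\Xt}\one_{[X^n_{i+1}(s-),\,X^n_i(s-))}(v)\,\mu^n_-(ds\,dv).
\end{aligned}
\end{equation}
Thus $nA^n_i$ counts arrivals to queues of length $i-1$, and $nC^n_i$ counts service completions at queues of length $i$.

To see that this is the model described above, let $q_1\ge\dots\ge q_n$ be the ordered queue lengths, so that $q_l\ge i$ if and only if $l\le nX^n_i$. An arrival point with mark in $[\beta_n(\frac{l-1}n),\beta_n(\frac ln))$ replaces $q_l$ by $q_l+1$. A service point with mark in $[\frac{l-1}n,\frac ln)$ replaces $q_l$ by $(q_l-1)^+$. We record two consequences.
\begin{enumerate}
\item[(P1)] Applying the same point to two states $x,\tilde x$ does not increase $\|x-\tilde x\|_1$. Indeed, $n\|x-\tilde x\|_1=\sum_l|q_l-\tilde q_l|$, and neither the two operations nor reordering can increase this sum.
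\item[(P2)] The times of all points form a Poisson process of rate $n(1+\lambda_n)$. Their types and marks are i.i.d.\ and independent of the times. Hence a stationary law of $X^n$ is also stationary for the chain of states after successive points.
\end{enumerate}

\subsection{Rate Function}
Suppose $\nu(\{0\})=0$.

\begin{Definition}
For an interval $\Tmb\ni0$, let $\Cmc(\Tmb)$ be the set of continuous maps $\xi=(\zeta,a,c):\Tmb\to\ldown\times\lone\times\lone$ such that $\zeta=\zeta(0)+a-c$ and all $a_i,c_i$ are nondecreasing, locally absolutely continuous and zero at time $0$. A \emph{routing profile} for $\xi$ is a sequence of measurable functions $b_i$ such that, a.e.\ on $\Tmb$,
\[
1=b_0\ge b_1\ge b_2\ge\dotsb,\qquad \beta(\zeta_i(t)-)\le b_i(t)\le\beta(\zeta_i(t)).
\]
\end{Definition}

Note that $b_i(t)\to0$ as $i\to\infty$. Define the cost of $\xi\in\Cmc(\Tmb)$ by
\begin{equation}\label{eq:rate}
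\Imc_{\Tmb}(\xi):=\inf_b\int_{\Tmb}\sum_{i\ge1}\Big[h\big(\dot a_i\,\big|\,\lambda(b_{i-1}-b_i)\big)+h\big(\dot c_i\,\big|\,\zeta_i-\zeta_{i+1}\big)\Big]dt,
\end{equation}
where $b$ ranges over routing profiles. Put $\Imc_\Tmb:=\infty$ outside $\Cmc(\Tmb)$. If $\nu$ has no atoms, then $b_i=\beta(\zeta_i)$ and there is no infimum to take. When trajectories are restricted, shifted or concatenated, $a$ and $c$ are recentered without comment. The cost is additive under concatenation.

\subsection{Main Results}

\begin{Theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\nu(\{0\})=0$, and let $X^n(0)$ satisfy an LDP on $\ldown$ with rate function $I_0$. Then $(X^n,A^n,C^n)$ satisfies an LDP on $\Dmb([0,T]:\ldown\times\lone\times\lone)$ with rate function $I_0(\zeta(0))+\Imc_{[0,T]}(\xi)$.
\item Let $\nu(\{0\})>0$. Then, whatever the initial states, $\{X^n(T)\}$ is not tight in $\ldown$. In particular, $X^n$ satisfies no LDP on $\Dmb([0,T]:\ldown)$.
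\end{enumerate}
\end{Theorem}

Deterministic initial states $x^n\to x$ in $\ldown$ correspond to $I_0(x)=0$ and $I_0=\infty$ elsewhere. For a fixed number of choices we obtain the following.

\begin{Corollary}
Consider JSQ$(d)$ with $d\in\Nmb$ and $X^n(0)=x^n\to x$ in $\ldown$. Let $L(u;p,q):=\min\{h(r|p)+h(r'|q):r,r'\ge0,\ r-r'=u\}$. Then $X^n$ satisfies an LDP on $\Dmb([0,T]:\ldown)$. The rate function equals
\[
\sum_{i\ge1}\int_0^TL\big(\dot\zeta_i;\ \lambda(\zeta_{i-1}^d-\zeta_i^d),\ \zeta_i-\zeta_{i+1}\big)\,dt
\]
if $\zeta(0)=x$ and all $\zeta_i$ are absolutely continuous, and is infinite otherwise.
\end{Corollary}

\begin{proof}
Apply the contraction principle and minimize \eqref{eq:rate} pointwise over $(\dot a_i,\dot c_i)$. If the displayed quantity is finite, then \eqref{eq:fenchel} with $\theta=1$ shows that the minimizers satisfy $\sum_i\int_0^T(\dot a_i+\dot c_i)\,dt<\infty$. They therefore define an element of $\Cmc([0,T])$.
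\end{proof}

\begin{Remark}
The free process of \cite{BW} is $Y^n=X^n(0)+\|A^n\|_1e_1-C^n$, a continuous function of $(X^n,A^n,C^n)$. So the case $\nu=\delta_1$ of Theorem \ref{thm:main} contains the LDP for $(X^n,Y^n)$ in \cite[Theorem 2.1]{BW}.
\end{Remark}

The remaining results concern JSQ$(d_n)$. If $\lambda<1$, then $X^n$ has a unique stationary law $\pi_n$ for all large $n$ (see Lemma \ref{lem:mass}). When $d_n\to d$, define $x^*\in\ldown$ by $x^*_1=\lambda$ and $x^*_{i+1}=\lambda(x^*_i)^d$, and let
\[
\Vmc(x):=\inf\Big\{\Imc_{(-\infty,0]}(\xi):\ \zeta(0)=x,\ \lim_{t\to-\infty}\|\zeta(t)-x^*\|_1=0\Big\}.
\]

\begin{Theorem}\label{thm:stat}
Let $\lambda<1$ and $d_n\to d\in\Nmb\cup\{\infty\}$. If $d\ge2$, then $\pi_n$ satisfies an LDP on $\ldown$ with rate function $\Vmc$. If $d=1$, then $\pi_n$ satisfies no LDP on $\ldown$.
\end{Theorem}

The function $\Vmc$ is the infinite-horizon form of the quasipotential. We do not claim that it equals the finite-horizon form; see \cite{YS} for a discussion of the two in infinite dimensions.

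We now turn to long queues. Fix $j\ge2$ and consider the following transient and stationary settings.
\begin{enumerate}
\item[(T)] $\lambda\ge1$ and $X^n(0)=e_1$. Let $U^n_j$ be the event that $X^n_j(t)>0$ for some $t\le T$, and $V^n_j$ the event that $X^n_{j-1}(t)=1$ for some $t\le T$. Put
\[
\Phi(z):=\sup_{\theta\ge0}\big\{\theta(z-1)-T[\lambda(e^\theta-1)+e^{-\theta}-1]\big\},\qquad z_0:=1+(\lambda-1)T.
\]
\item[(S)] $\lambda<1$ and $X^n$ is stationary. Let $U^n_j$ and $V^n_j$ be the events $\{X^n_j>0\}$ and $\{X^n_{j-1}=1\}$ at a deterministic time. Put
\[
\Phi(z):=\int_0^z\log^+\frac{u\wedge1}{\lambda}\,du,\qquad z_0:=\lambda.
\]
\end{enumerate}
In both settings $\Phi$ is convex and $C^1$, vanishes on $[0,z_0]$, and has positive derivative on $(z_0,\infty)$. The setting of \cite[Corollary 2.1]{BW} is (T) with $\lambda=1$.

Suppose that the limits
\begin{equation}\label{eq:limits}
\kappa:=\lim_n\frac{d_n^2\log n}{2n},\qquad\gamma:=\lim_n\frac{d_n^2}{n},\qquad\alpha:=\lim_n\frac{d_n}n
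\end{equation}
exist in $[0,\infty]$, as they always do along a subsequence. For $z=k+y$, with an integer $k\ge0$ and $y\in[0,1)$, define
\[
\Pi_j(z):=\begin{cases}
(j-3-k)\kappa,&k\le j-4,\\
\gamma\log(1/y),&k=j-3,\\
\int_y^1\log\dfrac{u}{(u-\alpha)^+}\,du,&k=j-2,\\
0,&k\ge j-1.
\end{cases}
\]
Informally, $\Phi(z)$ is the cost of filling the system evenly to level $z$. The term $\Pi_j(z)$ is the cost of the unlucky samples that then produce one queue of length $j$.

\begin{Theorem}\label{thm:over}
The following hold in each of the settings (T) and (S).
\begin{enumerate}[(a)]
\item Under \eqref{eq:limits}, $\displaystyle\lim_{n\to\infty}\frac1n\log\Pmb(U^n_j)=-\inf_{z\ge0}\{\Phi(z)+\Pi_j(z)\}$.
\item If $d_n\to\infty$, then $\displaystyle\lim_{n\to\infty}\frac1n\log\Pmb(V^n_j)=-\Phi(j-1)$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:thr}
Assume \eqref{eq:limits} and $j-1>z_0$. Then $\Pmb(U^n_j)$ decays at the JSQ rate $\Phi(j-1)$ if and only if $\alpha\ge\alpha^*:=1-e^{-\Phi'(j-1)}$. In (S), $\alpha^*=1-\lambda$. In (T) with $\lambda=1$,
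\[
\alpha^*=1-\tfrac12\Big(\sqrt{4+\big(\tfrac{j-2}T\big)^2}-\tfrac{j-2}T\Big).
\]
\end{Corollary}

\begin{proof}
If $\alpha=0$, the rate is at most $\Phi(j-2)<\Phi(j-1)$. If $\alpha>0$, then $\kappa=\gamma=\infty$, and the infimum may be restricted to $[j-2+\alpha,j-1]$. This settles $\alpha=1$. For $0<\alpha<1$, the function $\Phi+\Pi_j$ is convex on that interval, with left derivative $\Phi'(j-1)+\log(1-\alpha)$ at $j-1$. Its minimum is at $j-1$ exactly when this derivative is nonpositive. Finally, in (T) the number $\theta=\Phi'(j-1)$ solves $\lambda e^\theta-e^{-\theta}=(j-2)/T$.
\end{proof}

This answers the question in \cite[Remark 2.5]{BW}. The bound for $V^n_j$ in \cite[Corollary 2.1(a)]{BW} is always sharp, and the bound for $U^n_j$ is sharp exactly when $\alpha\ge\alpha^*$.

\section{Uniqueness and Convergence of Controlled Trajectories}\label{sec:control}

In this section $\nu(\{0\})=0$. A \emph{control} is a pair $\varphi=(\varphi_+,\varphi_-)$ of nonnegative integrable functions on $\XT$. Put $F_\pm(t,v):=\int_0^v\varphi_\pm(t,u)\,du$. For a.e.\ $t$ these functions are continuous and nondecreasing in $v$. We say that $\xi\in\Cmc([0,T])$ is \emph{driven by} $\varphi$ if, for some routing profile $b$, all $i\ge1$ and a.e.\ $t$,
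\begin{equation}\label{eq:driven}
\dot a_i=F_+(t,b_{i-1})-F_+(t,b_i),\qquad\dot c_i=F_-(t,\zeta_i)-F_-(t,\zeta_{i+1}).
\end{equation}

\subsection{Uniqueness}

\begin{Lemma}\label{lem:contr}
If $\xi$ and $\xi'$ are driven by the same control, then for $t\le T$
\[
\|\zeta(t)-\zeta'(t)\|_1+\int_0^t|F_-(s,\zeta_1(s))-F_-(s,\zeta_1'(s))|\,ds\le\|\zeta(0)-\zeta'(0)\|_1.
\]
If moreover $\zeta(0)=\zeta'(0)$, then $\xi=\xi'$.
\end{Lemma}

\begin{proof}
Let $b,b'$ be the two profiles, and put
\[
u_i:=\zeta_i-\zeta_i',\qquad p_i:=F_+(t,b_i)-F_+(t,b_i'),\qquad r_i:=F_-(t,\zeta_i)-F_-(t,\zeta_i').
\]
Then $p_0=0$ and $\dot u_i=p_{i-1}+r_{i+1}-p_i-r_i$. We claim that, a.e.,
\begin{equation}\label{eq:kato}
\tfrac{d}{dt}|u_i|\le|p_{i-1}|+|r_{i+1}|-|p_i|-|r_i|.
\end{equation}
Where $u_i>0$ we have $b_i\ge\beta(\zeta_i-)\ge\beta(\zeta_i')\ge b_i'$. Hence $p_i,r_i\ge0$, and \eqref{eq:kato} follows. The case $u_i<0$ is symmetric. At a.e.\ point of $\{u_i=0\}$, both $u_i$ and $|u_i|$ have derivative zero, and $r_i=0$. There $p_i=p_{i-1}+r_{i+1}$, so the right side of \eqref{eq:kato} is nonnegative. This proves the claim.

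Summing over $i\le K$ gives $\frac d{dt}\sum_{i\le K}|u_i|\le|r_{K+1}|-|r_1|$. Also $|r_{K+1}|\le F_-(t,\zeta_{K+1}\vee\zeta'_{K+1})$, which tends to $0$ as $K\to\infty$ and is dominated by the integrable function $F_-(t,1)$. Integrating and letting $K\to\infty$ gives the inequality. If $\zeta=\zeta'$, then $c=c'$ by \eqref{eq:driven}, and hence $a=a'$.
\end{proof}

\subsection{Compactness and Characterization of Limit Points}
Let $\Emc:=\ldown\times\Mmb\times\Mmb$. Let $\Emc_\infty$ be the subset on which both measures are absolutely continuous; we write its elements as $(x,\varphi)$. Let $\Emc_n$ be the set of $(x,\mu_+,\mu_-)$ such that all $nx_i$ are integers and $n\mu_\pm$ are finite sums of unit masses in $(0,T)\times[0,1)$, all at distinct times. Solving \eqref{eq:state} point by point defines a map $\Psi_n:\Emc_n\to\Dmb([0,T]:\ldown\times\lone\times\lone)$.

\begin{Lemma}\label{lem:conv}
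For each $\omega=(x,\varphi)\in\Emc_\infty$ there is a unique trajectory $\Psi(\omega)$ that starts at $x$ and is driven by $\varphi$. If $\omega_n\in\Emc_n$ and $\omega_n\to\omega$ along a subsequence, then $\Psi_n(\omega_n)\to\Psi(\omega)$ uniformly on $[0,T]$ along that subsequence. The map $\Psi$ is continuous on $\Emc_\infty$ for the uniform topology.
\end{Lemma}

\begin{proof}
Let $\omega_n=(x^n,\mu_+^n,\mu_-^n)\to\omega$, and write $\Psi_n(\omega_n)=(X^n,A^n,C^n)$. The limit measures are absolutely continuous. So the $\mu^n_\pm$-measure of a rectangle converges to the integral of $\varphi_\pm$ over it, uniformly over rectangles.

\emph{Compactness.} For $s<t$,
\begin{equation}\label{eq:equi}
\|A^n(t)-A^n(s)\|_1+\|C^n(t)-C^n(s)\|_1\le(\mu^n_++\mu^n_-)((s,t]\times[0,1]),
\end{equation}
so the sequence is asymptotically equicontinuous. Next, $\|X^n(t)\|_1\le M:=\sup_n(\|x^n\|_1+\mu_+^n(\XT))$, and hence $X^n_K(t)\le M/K$. For $K\ge M$ this gives
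\[
\sum_{i>K}\big(A^n_i(T)+C^n_i(T)\big)\le\mu^n_+\big([0,T]\times[0,\beta_n(M/K)]\big)+\mu^n_-\big([0,T]\times[0,M/K]\big).
\]
By \eqref{eq:port}, the upper limit in $n$ is at most $\int_0^T[F_+(t,\beta(M/K))+F_-(t,M/K)]\,dt$. This tends to $0$ as $K\to\infty$, because $\nu(\{0\})=0$. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence converging uniformly to some $\xi=(\zeta,a,c)$. By \eqref{eq:equi}, $\xi\in\Cmc([0,T])$, and clearly $\zeta(0)=x$.

\emph{Characterization.} For $i\ge0$, the function $\eta_i:=\sum_{l>i}a_l$ is the limit of
\[
\sum_{l>i}A^n_l(t)=\int_\Xt\one_{\{v<\beta_n(X^n_i(s-))\}}\,\mu^n_+(ds\,dv).
\]
In particular $\dot\eta_0=F_+(t,1)$. Let $\underline y$ and $\overline y$ be the minimum and maximum of $\zeta_i$ on $[s,t]$. By \eqref{eq:port},
\[
\int_s^tF_+(r,\beta(\underline y-))\,dr\le\eta_i(t)-\eta_i(s)\le\int_s^tF_+(r,\beta(\overline y))\,dr.
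\]
Apply this to each interval of a partition of $[s,t]$, add, and let the mesh tend to $0$. The function $\zeta_i$ is continuous, $y\mapsto\beta(y-)$ is left continuous and $\beta$ is right continuous. Dominated convergence therefore gives the same bounds with $\zeta_i(r)$ in place of $\underline y$ and $\overline y$. Hence
\[
F_+(t,\beta(\zeta_i(t)-))\le\dot\eta_i(t)\le F_+(t,\beta(\zeta_i(t)))\quad\text{for a.e.\ }t.
\]
Set $b_0:=1$ and, for $i\ge1$,
\[
b_i(t):=\min\{v\in[\beta(\zeta_i(t)-),1]:F_+(t,v)\ge\dot\eta_i(t)\}.
\]
These functions are measurable, $b_i\le\beta(\zeta_i)$, and $F_+(t,b_i)=\dot\eta_i$. They are nonincreasing in $i$, because $\zeta_i$ and $\dot\eta_i$ are. So $b$ is a routing profile, and the first equation in \eqref{eq:driven} holds. The same argument with the identity in place of $\beta_n$ and $\beta$ shows that $\sum_{l\ge i}c_l$ has derivative $F_-(t,\zeta_i)$. Thus $\xi$ is driven by $\varphi$. By Lemma \ref{lem:contr} all limit points coincide.

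\emph{Existence and continuity.} Every $\omega\in\Emc_\infty$ is the limit of some sequence $\omega_n\in\Emc_n$: take $x^n_i=\lfloor nx_i\rfloor/n$ and discretize the two measures. So $\Psi(\omega)$ exists. Now let $\omega^m\to\omega$ in $\Emc_\infty$. Choose $n_1<n_2<\dotsb$ and $\tilde\omega^m\in\Emc_{n_m}$ within $1/m$ of $\omega^m$, such that $\Psi_{n_m}(\tilde\omega^m)$ is within $1/m$ of $\Psi(\omega^m)$. Then $\Psi_{n_m}(\tilde\omega^m)\to\Psi(\omega)$, and hence $\Psi(\omega^m)\to\Psi(\omega)$.
\end{proof}

\subsection{Representation of the Cost}
For a control $\varphi$ let
\[
\Jmc(\varphi):=\int_\XT\big[h(\varphi_+|\lambda)+h(\varphi_-|1)\big]\,ds\,dv,
\]
and put $\Jmc:=\infty$ on the rest of $\Mmb\times\Mmb$. We use the LDP for Poisson random measures \cite{FP,Leo}: if $n\mu^n$ is Poisson on $\XT$ with intensity $nq\,ds\,dv$, $q>0$, then $\mu^n$ satisfies an LDP on $\Mmb$, with rate $\int_\XT h(f|q)$ at a measure with density $f$ and rate $\infty$ at measures without a density.

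Poisson measures with intensities $n\lambda_n$ and $n\lambda$ can be coupled to differ in a Poisson number of points with mean $o(n)$. After division by $n$ they are thus exponentially equivalent. By independence, $(\mu^n_+,\mu^n_-)$ satisfies an LDP with rate function $\Jmc$. The only zero of $\Jmc$ is the constant control $(\lambda,1)$.

\begin{Lemma}\label{lem:cost}
For $\xi\in\Cmc([0,T])$, $\Imc_{[0,T]}(\xi)=\inf\{\Jmc(\varphi):\xi\text{ is driven by }\varphi\}$. The infimum is attained when it is finite.
\end{Lemma}

\begin{proof}
If \eqref{eq:driven} holds, Jensen's inequality on each of the intervals $[b_i,b_{i-1})$ and $[\zeta_{i+1},\zeta_i)$ gives $\Jmc(\varphi)\ge\Imc_{[0,T]}(\xi)$.

Conversely, let $b$ be a profile for which the integral in \eqref{eq:rate} is finite. Then, a.e., $\dot a_i=0$ where $b_{i-1}=b_i$ and $\dot c_i=0$ where $\zeta_i=\zeta_{i+1}$. Put
\[
\varphi_+:=\frac{\dot a_i}{b_{i-1}-b_i}\text{ on }[b_i,b_{i-1}),\qquad
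\varphi_-:=\frac{\dot c_i}{\zeta_i-\zeta_{i+1}}\text{ on }[\zeta_{i+1},\zeta_i),\qquad i\ge1,
\]
and $\varphi_-:=1$ on $[\zeta_1,1]$. This defines a control a.e.\ on $\XT$. It drives $\xi$, and $\Jmc(\varphi)$ equals the integral in \eqref{eq:rate}. Attainment follows from the continuity of $\Psi$ and the compactness of the sub-level sets of $\Jmc$.
\end{proof}

\section{The Sample Path Large Deviation Principle}\label{sec:ldp}

We first prove Theorem \ref{thm:main}(a). The argument is the standard extended contraction principle, and it applies equally along any subsequence. The triple $Z^n:=(X^n(0),\mu^n_+,\mu^n_-)$ lies in $\Emc_n$ a.s. It satisfies an LDP on $\Emc$ with rate function $\Kmc(x,\varphi):=I_0(x)+\Jmc(\varphi)$, and $\{\Kmc<\infty\}\subset\Emc_\infty$. By Lemma \ref{lem:cost},
\[
I(\xi):=I_0(\zeta(0))+\Imc_{[0,T]}(\xi)=\inf\{\Kmc(\omega):\omega\in\Emc_\infty,\ \Psi(\omega)=\xi\},
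\]
and the infimum is attained when it is finite.

\subsection{Upper Bound}
Let $F$ be a closed set of paths, and let $F_N$ be the closure of $\bigcup_{n\ge N}\Psi_n^{-1}(F)$. For every $N$,
\[
\limsup_n\tfrac1n\log\Pmb(\Psi_n(Z^n)\in F)\le-\inf_{F_N}\Kmc.
\]
Since $\Kmc$ has compact sub-level sets, $\inf_{F_N}\Kmc$ increases to $\inf_{\bigcap_NF_N}\Kmc$. If $\omega\in\bigcap_NF_N$ and $\Kmc(\omega)<\infty$, then $\Psi(\omega)\in F$ by Lemma \ref{lem:conv}. So the last infimum is at least $\inf_FI$.

\subsection{Lower Bound}
Let $O$ be open, and let $\Psi(\omega)\in O$. By Lemma \ref{lem:conv} there is a neighborhood $O'$ of $\omega$ with $\Psi_n(O'\cap\Emc_n)\subset O$ for all large $n$. Hence $\liminf_n\frac1n\log\Pmb(\Psi_n(Z^n)\in O)\ge-\Kmc(\omega)$. Now optimize over $\omega$.

\subsection{Compact Sub-level Sets}
The set $\{I\le M\}=\Psi(\{\Kmc\le M\})$ is a continuous image of a compact set. This completes the proof of part (a). \qed

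\subsection{Necessity}
We prove part (b). For $\varepsilon\in(0,1/2)$ let $S_\varepsilon(x):=\sum_{i\ge1}(x_i\wedge\varepsilon)$ and $\varepsilon_n:=\lceil n\varepsilon\rceil/n$. An arrival point with mark below $\beta_n(\varepsilon_n)$ raises a coordinate $X^n_i<\varepsilon_n$, so it raises $S_{\varepsilon_n}$ by $1/n$. A service point can lower $S_{\varepsilon_n}$ only if its mark is below $\varepsilon_n$. By \eqref{eq:port} and the law of large numbers,
\[
\Pmb\big(S_{2\varepsilon}(X^n(T))\ge(\lambda\nu(\{0\})-2\varepsilon)T\big)\to1.
\]
As $\varepsilon\to0$, $S_{2\varepsilon}\to0$ uniformly on compact subsets of $\ldown$. So $\{X^n(T)\}$ is not tight. \qed

\section{Stationary Distributions}\label{sec:stat}

In this section we prove Theorem \ref{thm:stat}. Fix $\rho\in(\lambda,1)$ and take $n$ so large that $\lambda_n\le\rho$.

If $d=1$, then for large $n$ the stationary queue lengths are independent and geometric. A given queue has length at least $n$ with probability $\lambda_n^n$. So $\pi_n(R_K\ge1/2)\ge\lambda_n^n$ for $n\ge2K$. Every compact set lies in $\{R_K<1/2\}$ for some $K$. Thus $\{\pi_n\}$ is not exponentially tight, and there is no LDP.

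\subsection{Exponential Tightness}
Let $Q=(Q_1,\dotsc,Q_n)$ be the labelled queue lengths, with ties broken uniformly. This is an irreducible chain with bounded rates. Let $\mathcal L$ be its generator and $r_m(Q)$ the arrival rate to queue $m$. For a function $u\ge1$ on $\{0,1,\dotsc\}$, write $\nabla^+u(k):=u(k+1)-u(k)$ and $\nabla^-u(k):=u((k-1)^+)-u(k)$. Given $\chi,t_0>0$ and $B\ge1$, define for $t\le t_0$
\[
\phi(t):=e^{-\chi(t_0-t)},\qquad g(t,k):=\phi(t)u(k)+(1-\phi(t))B,\qquad G(t,Q):=\prod_{m=1}^ng(t,Q_m).
\]
Then
\begin{equation}\label{eq:gen}
(\partial_t+\mathcal L)G=G\sum_{m=1}^n\frac{\phi(t)}{g(t,Q_m)}\Big[\chi(u(Q_m)-B)+r_m(Q)\nabla^+u(Q_m)+\nabla^-u(Q_m)\Big].
\end{equation}
As long as the right side is nonpositive, $G(t,Q(t))$ is a nonnegative local supermartingale, hence a supermartingale.

\begin{Lemma}\label{lem:mass}
For any $d_n\ge1$ the chain $Q$ is positive recurrent, and $\pi_n(\|x\|_1>M)\le(1-\sqrt\rho)^{-n}\rho^{nM/2}$ for all $M>0$.
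\end{Lemma}

\begin{proof}
Take $u(k)=\rho^{-k/2}$, $\chi=(1-\sqrt\rho)^2$ and $B=(1-\sqrt\rho)^{-1}$. The function $k\mapsto\nabla^+u(k)/g(t,k)$ is positive and nondecreasing. The queue that a job joins is no longer than the first queue it samples, which is uniformly distributed. So replacing every $r_m$ by $\rho$ can only increase \eqref{eq:gen}. Moreover,
\[
\rho\nabla^+u(k)+\nabla^-u(k)=-\chi u(k)+(1-\sqrt\rho)\one_{\{k=0\}}\le\chi(B-u(k)).
\]
Hence \eqref{eq:gen} is nonpositive. Starting from the empty state we get $\Emb\rho^{-n\|X^n(t_0)\|_1/2}\le G(0,0)\le B^n$ for every $t_0$. This implies positive recurrence. By Fatou's lemma the same bound holds under $\pi_n$, and Markov's inequality finishes the proof.
\end{proof}

By (P2), the stationary process satisfies, for any set $S$ of states,
\begin{equation}\label{eq:visit}
\Pmb(X^n(t)\in S\text{ for some }t\le t_0)\le(1+2nt_0)\,\pi_n(S).
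\end{equation}
For the rest of this section $d\ge2$, and we take $n$ so large that $d_n\ge2$.

\begin{Lemma}\label{lem:tight}
The sequence $\{\pi_n\}$ is exponentially tight in $\ldown$.
\end{Lemma}

\begin{proof}
Fix $M,\theta\ge1$ and an integer $K\ge8Me^\theta$. Suppose $\|X^n\|_1\le M$, so that $X^n_K\le M/K\le1/2$. A queue with $Q_m\ge K$ receives a job only if it is sampled together with $d_n-1$ other queues of length at least $K$. Hence
\[
r_m\le d_n(X^n_K)^{d_n-1}\le2X_K^n\le e^{-\theta}/4.
\]
Take $u(k)=e^{\theta(k-K)^+}$, $\chi=1/4$, $B=2$ and $t_0=4\theta Mn$. The quantity $r_m\nabla^+u(Q_m)+\nabla^-u(Q_m)$ is zero if $Q_m<K$. It is at most $1/4$ if $Q_m=K$, and at most $(\frac14-1+e^{-1})u(Q_m)\le-u(Q_m)/4$ if $Q_m>K$. So \eqref{eq:gen} is nonpositive up to the time $\tau:=\inf\{t:\|X^n(t)\|_1>M\}$.

Run the chain in stationarity. If $\|X^n(0)\|_1\le M$, then all $Q_m(0)\le Mn$, and so $G(0,Q(0))\le3^n$. Also $G(t_0,Q(t_0))=\exp\{n\theta R_K(X^n(t_0))\}$. Optional stopping, \eqref{eq:visit} and Lemma \ref{lem:mass} give
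\[
\pi_n(R_K>\varepsilon)\le3^ne^{-n\theta\varepsilon}+(1+2nt_0)(1-\sqrt\rho)^{-n}\rho^{nM/2}.
\]
Given $\varepsilon,L>0$, we can therefore choose $\theta$, $M$ and $K$ so that $\pi_n(R_K>\varepsilon)\le e^{-nL}$ for all large $n$. Enlarging $K$ takes care of the finitely many remaining $n$. Let $K_m$ correspond to the pair $(1/m,L+m)$. The set $\{x:R_{K_m}(x)\le1/m\text{ for all }m\}$ is compact, and its complement has $\pi_n$-measure at most $e^{-nL}$.
\end{proof}

\subsection{Identification of the Rate Function}
Let $\Theta_tx$ be the value $\zeta(t)$ of the trajectory that starts at $x$ and is driven by the control $(\lambda,1)$. This trajectory has cost zero and satisfies
\begin{equation}\label{eq:fluid}
\dot\zeta_i=\lambda b_{i-1}-\lambda b_i-\zeta_i+\zeta_{i+1}.
\end{equation}
By uniqueness, $\Theta_tx^*=x^*$. Convergence of the fluid limit to $x^*$ is known \cite{VDK,Mit,MBLW}; we prove the form that we need.

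\begin{Lemma}\label{lem:attr}
If $S\subset\ldown$ is compact and $\Theta_tS\subset S$ for all $t$, then $\sup_{x\in S}\|\Theta_tx-x^*\|_1\to0$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
Let $\zeta(t)=\Theta_tx$ with $x\in S$. Each $\zeta_i$ is Lipschitz. Comparison with $x^*$ in Lemma \ref{lem:contr} gives $\int_0^\infty|\zeta_1-\lambda|\,dt<\infty$, so $\zeta_1(t)\to x_1^*$.

Suppose $\zeta_l(t)\to x^*_l$ for $1\le l\le i$. These limits are less than $1$, so they are continuity points of $\beta$. Thus $\lambda b_l\to x^*_{l+1}$ for $0\le l\le i$, and \eqref{eq:fluid} reads $\dot\zeta_i=\zeta_{i+1}-x^*_{i+1}+o(1)$. Since $\zeta_i$ converges, $\int_t^{t+\delta}(\zeta_{i+1}-x^*_{i+1})\,ds\to0$ for every $\delta>0$. The Lipschitz property then gives $\zeta_{i+1}(t)\to x^*_{i+1}$.

So $\zeta(t)\to x^*$ coordinatewise, and in $\lone$ because $S$ is compact. The convergence is uniform on $S$ because the maps $\Theta_t$ are nonexpansive.
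\end{proof}

By Lemma \ref{lem:tight} and \cite[Lemma 4.1.23]{DZ}, every subsequence of $\{\pi_n\}$ has a further subsequence that satisfies an LDP, with some rate function $W$. It suffices to show that $W=\Vmc$. Apply Theorem \ref{thm:main}(a) to the stationary process along this subsequence, and contract to time $T$. Since rate functions are unique, for every $T>0$,
\begin{equation}\label{eq:inv}
W(x)=\inf\{W(\zeta(0))+\Imc_{[0,T]}(\xi):\zeta(T)=x\}.
\end{equation}
The infimum is attained when it is finite. By \eqref{eq:inv}, each sub-level set of $W$ satisfies the hypotheses of Lemma \ref{lem:attr}. Applying that lemma to the nonempty set $\{W=0\}$ gives $W(x^*)=0$.

\emph{Proof that $W\le\Vmc$.} Let $\xi$ be a trajectory of finite cost as in the definition of $\Vmc(x)$. By Lemma \ref{lem:cost}, its restriction to $[-T,0]$ is driven by a control of cost at most $\Imc_{(-\infty,0]}(\xi)$. Apply the same control starting from $x^*$, and let $x^T$ be the endpoint. By \eqref{eq:inv}, $W(x^T)\le\Imc_{(-\infty,0]}(\xi)$. By Lemma \ref{lem:contr}, $\|x^T-x\|_1\le\|\zeta(-T)-x^*\|_1\to0$ as $T\to\infty$. Lower semicontinuity gives $W(x)\le\Imc_{(-\infty,0]}(\xi)$.

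\emph{Proof that $\Vmc\le W$.} Let $W(x)<\infty$. Using minimizers in \eqref{eq:inv} with $T=1$ repeatedly, we construct $\xi\in\Cmc((-\infty,0])$ with $\zeta(0)=x$ and
\[
W(x)=W(\zeta(-k))+\Imc_{[-k,0]}(\xi),\qquad k\in\Nmb.
\]
Its total cost is at most $W(x)$. By \eqref{eq:inv}, $\zeta$ stays in the compact set $S:=\{W\le W(x)\}$.

It remains to check that $\zeta(t)\to x^*$ as $t\to-\infty$. Fix $T$ and let $t_m\to-\infty$. The pieces of $\xi$ on $[t_m-T,t_m]$, shifted to $[0,T]$, are driven by controls whose costs tend to $0$. These controls converge to $(\lambda,1)$, the only zero of the rate function $\Jmc$. By continuity of $\Psi$, every limit point of $\zeta(t_m)$ lies in $\Theta_TS$. Since $T$ is arbitrary, Lemma \ref{lem:attr} shows that the only limit point is $x^*$. This completes the proof of Theorem \ref{thm:stat}. \qed

\section{Probabilities of Long Queues}\label{sec:over}

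In this section we prove Theorem \ref{thm:over}. Let $t_n:=T$ in (T). In (S) let $t_n:=n^2$, and evaluate $U_j^n$ and $V_j^n$ at time $t_n$. For a sequence of events write $\dec(E^n):=-\limsup_n\frac1n\log\Pmb(E^n)$, and call the sequence \emph{negligible} if $\dec(E^n)=\infty$. For $z=k+y$ with $k=\lfloor z\rfloor$, let $w(z):=(1,\dotsc,1,y,0,\dotsc)$, with $k$ ones. When $y>0$, let
\[
H^n(z):=\Big\{\sup_{t\le t_n}X^n_{k+1}(t)\ge y\Big\}.
\]

\subsection{The Cost of Reaching a Level}

\begin{Lemma}\label{lem:level}
Suppose $d_n\to\infty$.
\begin{enumerate}[(a)]
\item For noninteger $z>0$, $\dec(H^n(z))\ge\Phi(z)$.
\item For $z>z_0$ and $\delta>0$, $\liminf_n\frac1n\log\Pmb(\|X^n(t_n)-w(z)\|_1<\delta)\ge-\Phi(z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (T) we use Theorem \ref{thm:main} and trajectories on $[0,T]$ starting at $e_1$. In (S) we use Theorem \ref{thm:stat}, the bound \eqref{eq:visit}, and trajectories on $(-\infty,0]$ that tend to $x^*=\lambda e_1$ at $-\infty$.

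(a) We may assume $z=k+y>z_0$. It suffices to show that such a trajectory costs at least $\Phi(z)$ if $\zeta_{k+1}$ reaches $y$. Take a profile for which the integral in \eqref{eq:rate} is finite, and let $\Lambda(t)$ be the integrand. Since $\nu=\delta_1$, we have $b_i=0$ a.e.\ on $\{\zeta_i<1\}$, and hence $\dot a_l=0$ there for all $l>i$. Let $\tau$ be the first time at which $\zeta_{k+1}=y$. Then $\zeta_k(\tau)=1$, since otherwise $\zeta_{k+1}$ would be nonincreasing near $\tau$. So $R(t):=\sum_{i\ge2}\zeta_i(t)$ satisfies $R(\tau)\ge z-1$.

Almost everywhere on $\{\zeta_1=1\}$ we have $\dot\zeta_1=0$. There \eqref{eq:fenchel} gives, for $\theta\ge0$,
\begin{equation}\label{eq:R}
\theta\dot R=\theta\sum_{i\ge1}(\dot a_i-\dot c_i)\le\Lambda+\big[\lambda(e^\theta-1)+e^{-\theta}-1\big].
\end{equation}
On $\{\zeta_1<1\}$ we have $\dot R=-\sum_{i\ge2}\dot c_i\le0$. In (T) the bracket in \eqref{eq:R} is nonnegative, because $\lambda\ge1$. Integrating up to $\tau$ and optimizing over $\theta$ gives $\int\Lambda\,dt\ge\Phi(z)$.

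In (S) take $\theta=\log(1/\lambda)$, for which the bracket vanishes, and let $D:=\Phi(\zeta_1)+\theta R$. Then $\dot D\le\Lambda$ a.e.\ on $\{\zeta_1=1\}$. On $\{\zeta_1<1\}$ put $s:=\zeta_1\vee\lambda$, so that $\Phi'(\zeta_1)=\log(s/\lambda)$. By \eqref{eq:fenchel},
\[
\dot D-\Lambda\le(s-\lambda)+(\zeta_1-\zeta_2)(\lambda/s-1)+\zeta_2(\lambda-1).
\]
The right side equals $\lambda\zeta_2(1-1/\zeta_1)$ if $\zeta_1>\lambda$, and $\zeta_2(\lambda-1)$ otherwise. In both cases it is nonpositive. Since $D(-\infty)=0$ and $D(\tau)\ge\Phi(z)$, we again get $\int\Lambda\,dt\ge\Phi(z)$.

(b) Let $\theta(t)\ge0$, and let $Z(t)$ be an increasing solution of $\dot Z=\lambda e^\theta-(Z\wedge1)e^{-\theta}$. Take $\varphi_+=\lambda e^\theta$. Take $\varphi_-=e^{-\theta}$ for $v<Z\wedge1$ and $\varphi_-=1$ otherwise. This control drives a trajectory with $\zeta=w(Z)$. Indeed, when $Z<1$ we take $b_i=0$ for $i\ge1$. When $Z=k+y$ with $k\ge1$, we take $b_i=1$ for $i<k$, $b_i=0$ for $i>k$, and
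\[
b_k=1-(1-y)e^{-2\theta}/\lambda\in[0,1].
\]
Then \eqref{eq:driven} gives $\dot a_k=\dot c_k$ and $\dot a_{k+1}-\dot c_{k+1}=\dot Z$. The cost of the control per unit time is
\[
\theta\dot Z-\lambda(e^\theta-1)-(Z\wedge1)(e^{-\theta}-1).
\]
In (T), take $Z(0)=1$ and the constant $\theta>0$ with $\lambda e^\theta-e^{-\theta}=(z-1)/T$. Then $Z(T)=z$ and the cost is at most $\Phi(z)$. In (S), let $\dot Z=(Z\wedge1)-\lambda$ with $Z(0)=z$, and take $\theta=\Phi'(Z)$. Then $Z(-\infty)=\lambda$, and the cost is $\int\Phi'(Z)\dot Z\,dt=\Phi(z)$.
\end{proof}

Assume \eqref{eq:limits}, and write $\Gamma:=\inf_z\{\Phi(z)+\Pi_j(z)\}$. Call $z$ \emph{regular} if its fractional part is neither $0$ nor $\alpha$. Since $\alpha>0$ forces $\gamma=\infty$, and $\gamma>0$ forces $\kappa=\infty$, the function $\Pi_j$ is nonincreasing. It is right continuous, and it is continuous at regular points. So the infimum defining $\Gamma$ may be restricted to regular $z>z_0$. The product in \eqref{eq:beta} shows that
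\begin{equation}\label{eq:betarate}
-\tfrac1n\log\beta_n(y)\to\Pi_j(j-2+y),\qquad y\in(0,1)\setminus\{\alpha\}.
\end{equation}

\subsection{Upper Bounds}

\begin{Lemma}\label{lem:upper}
Let $\kappa>0$, let $z'<j-1$ be regular, and let $z>0$ be noninteger. Then
\[
\dec\big(U^n_j\setminus H^n(z')\big)\ge\Pi_j(z'),\qquad
\dec\big((H^n(z)\cap U^n_j)\setminus H^n(z')\big)\ge\Phi(z)+\Pi_j(z').
\]
\end{Lemma}

\begin{proof}
Write $z'=k+y$ with $k=\lfloor z'\rfloor\le j-2$. Since $\kappa>0$, $d_n$ is at least a constant times $\sqrt{n/\log n}$. Let $N(v)$ be the number of arrival points in $[0,t_n]\times[0,v)$. For large $n$ it is Poisson with mean at most $n^3v$, so
\begin{equation}\label{eq:pois}
\Pmb(N(v)\ge m)\le(n^3v)^m,\qquad m\in\Nmb.
\end{equation}
With $m_n:=\lceil\sqrt n\log n\rceil$, the event $\{N(y^{d_n})\ge m_n\}$ is therefore negligible.

We work on $U^n_j\setminus H^n(z')$ and discard negligible events. Every job that joins a queue of length at least $k+1$ has mark below $\beta_n(y)\le y^{d_n}$. So there are fewer than $m_n$ such jobs.

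We claim that $X^n_{k+2}(\sigma)=0$ for some $\sigma\le t_n$. In (T) take $\sigma=0$. In (S) we may assume that $\|X^n(0)\|_1\le\sqrt n$, by Lemma \ref{lem:mass}. We may also assume that at least $n^2/2$ service points in $[0,t_n]$ have mark below $1/n$, since their number is Poisson with mean $n^2$. If $X^n_{k+2}$ stayed positive, each of these points would lower $nR_{k+1}(X^n)$ by one. But this quantity starts at no more than $n^{3/2}$ and increases fewer than $m_n$ times. The claim follows.

After time $\sigma$ we have $nX^n_{k+2}\le m_n$. On $U^n_j$, some job joins a queue of length $j-1$ after $\sigma$, which requires $nX^n_{j-1}\ge d_n$. So each $nX^n_i$ with $k+2\le i\le j-1$ climbs from $0$ to at least $d_n$ after $\sigma$. Jobs that raise a coordinate $i\ge k+3$ after $\sigma$ have marks below $(m_n/n)^{d_n}$. Consequently the following event occurs:
\[
E^n:=\begin{cases}
\{N(\beta_n(y))\ge1\},&k=j-2,\\
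\{N(y^{d_n})\ge d_n\},&k=j-3,\\
\{N((m_n/n)^{d_n})\ge(j-3-k)d_n\},&k\le j-4.
\end{cases}
\]
We have $d_n/\log n\to\infty$ and $\log(n/m_n)\sim\frac12\log n$. So \eqref{eq:betarate} and \eqref{eq:pois} give $\dec(E^n)\ge\Pi_j(z')$ in all three cases. This proves the first inequality.

For large $n$, $E^n$ depends only on the arrival points with marks below $y^{d_n}$. Replace these points by an independent copy, keeping the initial state and all other points. The resulting process $\tilde X^n$ has the law of $X^n$ and is independent of $E^n$. By (P1), $\sup_{t\le t_n}\|X^n(t)-\tilde X^n(t)\|_1\le2m_n/n$ outside a negligible event. Hence, for small $\delta>0$, $\Pmb(H^n(z)\cap E^n)$ is at most $\Pmb(H^n(z-\delta))\,\Pmb(E^n)$ plus the probability of a negligible event. Apply Lemma \ref{lem:level}(a) and let $\delta\to0$.
\end{proof}

If $\kappa=0$, then $\Pi_j\equiv0$ and $\Gamma=0$, so the upper bound in Theorem \ref{thm:over}(a) is trivial. Let $\kappa>0$ and $\varepsilon>0$. Choose regular points $z_1<\dots<z_m<j-1$ such that $\Phi(z_1)=0$, $\Phi(z_{l+1})\le\Phi(z_l)+\varepsilon$ for $l<m$, and $\Phi(j-1)\le\Phi(z_m)+\varepsilon$. Then
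\[
U^n_j\subset\big(U^n_j\setminus H^n(z_1)\big)\cup\bigcup_{l<m}\big((H^n(z_l)\cap U^n_j)\setminus H^n(z_{l+1})\big)\cup H^n(z_m).
\]
Since $\Gamma\le\Phi(j-1)$, Lemmas \ref{lem:level}(a) and \ref{lem:upper} show that each event on the right has $\dec\ge\Gamma-\varepsilon$. Thus $\dec(U^n_j)\ge\Gamma$.

The upper bound in part (b) follows from Lemma \ref{lem:level}(a), since $V^n_j\subset H^n(z)$ for every noninteger $z<j-1$.

\subsection{Lower Bounds}
We bring the state close to $w(z)$ and then prescribe a short run of arrivals.

\begin{Lemma}\label{lem:run}
Let $d_n\to\infty$ and $z>z_0$, and let $S_n$ be sets of states. Suppose that for every small $\delta>0$ and all large $n$ there is an integer $l_n\le\delta n$ with the following property: uniformly over initial states within distance $\delta$ of $w(z)$, the state after $l_n$ points lies in $S_n$ with probability at least $e^{-ns_\delta-o(n)}$. Suppose also that $s_\delta\to s$ as $\delta\to0$. Then the probability of visiting $S_n$ during $[0,T]$ in (T), and $\pi_n(S_n)$ in (S), are at least $e^{-n(\Phi(z)+s)-o(n)}$.
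\end{Lemma}

\begin{proof}
In (S) this follows from Lemma \ref{lem:level}(b) and (P2). In (T), apply Lemma \ref{lem:level}(b) with a horizon $T'<T$, and take $\delta<T-T'$. With probability tending to one, at least $l_n$ points fall in $(T',T]$. This event is independent of the past and of the types and marks of these points. Let $\delta\to0$ and then $T'\to T$. The value $\Phi(z)$ is a finite convex function of $T>0$, hence continuous in $T$.
\end{proof}

Each point is an arrival with probability $p_n:=\lambda_n/(1+\lambda_n)$, which is bounded away from zero. An arrival joins the queue of rank $d_n$ with probability $1/\binom n{d_n}$. It then increases the total length of the $d_n$ longest queues by one. When $\kappa<\infty$,
\begin{equation}\label{eq:binom}
d_n\log\binom n{d_n}\le d_n^2\log(en/d_n)\le n\kappa+o(n).
\end{equation}

\emph{Part (a) with $\kappa=0$.} From any state, $(j-1)d_n+1$ consecutive arrivals at rank $d_n$ create a queue of length at least $j$. This run has $o(n)$ points, and it has probability $e^{-o(n)}$ by \eqref{eq:binom}. By (P2), $\Pmb(U^n_j)\ge e^{-o(n)}$ in both settings.

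\emph{Part (a) with $\kappa>0$.} Let $z=k+y>z_0$ be regular, with $\Pi_j(z)<\infty$. We apply Lemma \ref{lem:run} with $S_n=\{x_j>0\}$ and $s_\delta=\Pi_j(z-\delta)$. A state within $\delta$ of $w(z)$ has $x_{k+1}\ge y':=y-\delta>0$. If $k\ge j-1$, it already lies in $S_n$. If $k=j-2$, one arrival with mark below $\beta_n(y')$ suffices, and \eqref{eq:betarate} gives its probability.

Now let $k\le j-3$. Finiteness of $\Pi_j(z)$ implies $d_n=O(\sqrt n)$. First prescribe $d_n$ arrivals with marks below $\beta_n(y')$. Each joins a queue of length at least $k+1$. That length is exactly $k+1$ as long as fewer than $d_n$ queues are longer. So afterwards the $d_n$ longest queues all have length at least $k+2$. Next prescribe $(j-3-k)d_n+1$ arrivals at rank $d_n$. The total length of the $d_n$ longest queues then exceeds $(j-1)d_n$, so the state is in $S_n$. The run has $O(\sqrt n)$ points. By \eqref{eq:beta} and \eqref{eq:binom}, its probability is at least
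\[
e^{-o(n)}\,(y'-d_n/n)^{d_n^2}\binom n{d_n}^{-(j-3-k)d_n-1}\ge e^{-n\Pi_j(z-\delta)-o(n)}.
\]
Here we used that $\kappa<\infty$, and hence $\gamma=0$, when $k\le j-4$.

In every case Lemma \ref{lem:run} gives $\liminf_n\frac1n\log\Pmb(U^n_j)\ge-\Phi(z)-\Pi_j(z)$. Optimizing over $z$ proves part (a).

\emph{Part (b).} Let $z>z_0\vee(j-1)$, $S_n=\{x_{j-1}=1\}$ and $l_n=\lfloor\delta n\rfloor$. For a state within $\delta$ of $w(z)$, the deficit $n\sum_{i=1}^{j-1}(1-x_i)$ is at most $l_n$. When the deficit is $l\ge1$, an arrival lowers it with probability
\[
1-\beta_n(x_{j-1})\ge1-x_{j-1}\ge\frac l{jn}.
\]
So the next $l_n$ points are all arrivals and bring the deficit to zero with probability at least
\[
p_n^{l_n}\,\frac{l_n!}{(jn)^{l_n}}\ge\Big(\frac{p_nl_n}{ejn}\Big)^{l_n}.
\]
Thus Lemma \ref{lem:run} applies with $s_\delta=O(\delta\log(1/\delta))$ and $s=0$. As $z\downarrow z_0\vee(j-1)$, $\Phi(z)\to\Phi(j-1)$. This completes the proof of Theorem \ref{thm:over}. \qed

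\end{document}
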